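\documentclass[10pt]{article}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[totalwidth=450pt, totalheight=650pt]{geometry}

\newtheorem{theo}{Theorem}[subsection]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\III}{\mathrm{III}}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title{Tensor roots of ITPFI factors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Giordano and Skandalis showed that ITPFI$_2$ factors have tensor roots of all orders, whereas an ITPFI factor need not have a square root. We show that divisibility does not single out the first class inside the second: there is an ITPFI factor with ITPFI roots of all orders which is not ITPFI$_2$. Its flow of weights is an infinitely divisible tail boundary flow which is not a Poisson flow in the sense of Berendschot and Vaes. More precisely, we attach an ITPFI factor $M(E)$ of type $\III_0$ to every sequence $E$ of nonnegative integers of at most factorial growth which is not eventually zero. Sums of sequences correspond to tensor products. We classify these factors up to isomorphism, we determine the orders of all their roots, and we prove that none of them is ITPFI$_2$. The invariant that we use is the germ at $0$ of a positive definite function on a subgroup of Connes' group $T(M)$.
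\end{abstract}

\tableofcontents

\addcontentsline{toc}{section}{Introduction}
\section*{Introduction}

\paragraph*{Statement of the main results.} An \emph{ITPFI factor} is an infinite tensor product of matrix algebras with respect to a sequence of states. It is \emph{ITPFI$_2$} if it has such a presentation by $2\times 2$ matrices. A \emph{root of order $k$} of a factor $M$ is a factor $N$ with $N^{\otimes k}\simeq M$, and $M$ is \emph{infinitely divisible} if it has roots of all orders.\\

By the work of Giordano and Skandalis \cite{GS1}, \cite{GS2}, ITPFI$_2$ factors are infinitely divisible, while some ITPFI factors have no square root. This leads to the following question: \emph{is an ITPFI factor with ITPFI roots of all orders necessarily ITPFI$_2$?} In the setting of Berendschot and Vaes \cite{BV}, the corresponding question is whether an infinitely divisible tail boundary flow must be a Poisson flow. We answer both questions in the negative.\\

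Call a sequence $E=(E_n)_{n\geqslant 1}$ of nonnegative integers \emph{admissible} if $E_n=O(n!)$ and infinitely many $E_n$ are nonzero. We will construct matrix algebras $D_n$ with faithful states $\varphi_n$, and study the factors
$$M(E)\;=\;\bigotimes_{n\geqslant 1}\,(D_n,\varphi_n)^{\otimes E_n}.$$
Clearly $M(E)\otimes M(E')\simeq M(E+E')$.\\

We will show (Theorem \ref{iso}) that $M(E)$ is of type $\III_0$, and that $M(E)\simeq M(E')$ if and only if $E_n=E'_n$ for almost all $n$.\\

We will prove (Theorem \ref{roots}) that $M(E)$ has a root of order $k$ if and only if $k$ divides $E_n$ for almost all $n$, in which case it has an ITPFI root of that order. It follows (Corollary \ref{sets}) that any nonempty set of positive integers which is stable under divisors and least common multiples is the set of orders of the roots of some ITPFI factor.\\

We will prove (Theorem \ref{main}) that $M(E)$ is never ITPFI$_2$, and that its flow of weights is not the tail boundary of any sequence of infinitely divisible laws. The sequence $E_n=n!$ then answers the two questions above. In fact, we obtain (Corollary \ref{semigroup}) pairwise non-isomorphic ITPFI factors $(M_r)_{r>0}$ with $M_r\otimes M_s\simeq M_{r+s}$, none of which is ITPFI$_2$.

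\paragraph*{Outline.} Section 1 collects the facts that we need on positive definite functions, modular theory and tail boundaries.\\

In Section 2, we fix a countable subgroup $\Lambda\subset T(M)$ which is dense in $\RR$. We implement the modular group on $\Lambda$ by unitaries $u_t$, and we check that the germ at $0$ of $t\mapsto\varphi(u_t)$, taken modulo characters of $\Lambda$, does not depend on the state $\varphi$. For an ITPFI$_2$ factor or a Poisson flow, this germ is represented by an infinitely divisible function.\\

In Section 3, we exhibit $N$-fold convolution powers which stay at a fixed distance from all $k$-fold convolution powers when $k\nmid N$. We then choose the $(D_n,\varphi_n)$ so that these laws can be read in the germ of $M(E)$.\\

Section 4 contains the proofs of the results stated above.

\paragraph*{Literature on divisibility of ITPFI factors.} The classification of ITPFI factors was begun by Araki and Woods \cite{AW}, and the invariant $T$ is due to Connes \cite{Con}. Connes and Woods characterized the flows of weights of ITPFI factors as the approximately transitive flows \cite{CW1}, and realized them as tail boundaries of time dependent random walks \cite{CW2}. Besides the results quoted above, Giordano and Skandalis proved that a product of matrix algebras of bounded size is ITPFI$_2$ \cite{GS1}. The use of eigenvalues of the flow to compare a factor with a measure on a compact group is classical, see \cite{GS2}. Berendschot and Vaes \cite{BV} introduced \emph{Poisson flows}, the tail boundaries of sequences of compound Poisson laws. They showed that these occur as associated flows of nonsingular Bernoulli shifts, and that associated flows of Bernoulli shifts are infinitely divisible. We know of no earlier example separating the two notions among tail boundary flows.

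Our construction has a forerunner in probability theory. Kolmogorov \cite{Kol} proved that high convolution powers on $\RR$ are close to infinitely divisible laws for the uniform distance between distribution functions, and Zaitsev \cite{Zai} showed that this fails in total variation. We need a separation in the uniform norm of Fourier transforms, and we prove it directly. The estimate in subsection \ref{subtwo} is a Poisson approximation of the kind studied by Le Cam \cite{LeC}.

\paragraph*{Remarks.} {\bf 1.} If $M$ has roots of all orders, then for each $k$ its germ is represented by a $k$-th power. The accuracy of these representatives near $0$ need not be uniform in $k$. For an ITPFI$_2$ factor, a single representative works for all $k$. Our examples exploit this difference.\\

\noindent {\bf 2.} We obtain a necessary condition for being ITPFI$_2$. We do not claim an intrinsic characterization of that class.

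\paragraph*{Notations.} Von Neumann algebras have separable predual, and states are normal. We put $\TT=\RR/\ZZ$ and $e(x)=\exp(2\pi i x)$. For $a\in\ZZ^m$, we put $\norm{a}=\max_j\abs{a_j}$. Characters take their values in the unit circle $U(1)$. ``Almost all $n$'' means all but finitely many.

\section{Positive definite functions, modular theory, and tail boundaries}

\subsection{Positive definite functions}

For a countable abelian group $\Lambda$, let $P(\Lambda)$ be the set of positive definite functions $f$ on $\Lambda$ with $f(0)=1$. These are the Fourier transforms of the probability measures on the dual group. The set $P(\Lambda)$ is stable under products, and it is compact and metrizable for pointwise convergence. Its elements of constant modulus $1$ are the characters.

\begin{defi}
An element $f\in P(\Lambda)$ is \emph{$k$-divisible} if $f=h^k$ for some $h\in P(\Lambda)$. It is \emph{infinitely divisible} if it is $k$-divisible for every $k\geqslant 1$.
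\end{defi}

\begin{lemma}\label{basic}
Products and pointwise limits of $k$-divisible functions are $k$-divisible. If $\chi$ is a character and $c\geqslant 0$, then $\exp(c(\chi-1))$ is infinitely divisible. If $\Lambda$ is torsion-free, then $\chi$ is infinitely divisible.
\end{lemma}
\begin{proof}
The $k$-divisible functions form the image of the compact semigroup $P(\Lambda)$ under the continuous morphism $h\mapsto h^k$. The function $\exp(c(\chi-1))$ is a convex combination of powers of $\chi$, and replacing $c$ by $c/k$ gives a $k$-th root. For the last claim, extend the character $k\lambda\mapsto\chi(\lambda)$ of $k\Lambda$ to $\Lambda$.
\end{proof}

We will use Wiener's lemma in the following form, see \cite{Rud}, \S 5.6. Let $Y$ be a random element of $\TT^d$, let $h(a)=\EE\,e(a\cdot Y)$, and let $\mathcal M$ denote the limit of averages over the cubes $\{a\in\ZZ^d,\ \norm a\leqslant A\}$ as $A\to\infty$. Then
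\begin{equation}\label{wiener}
\mathcal M\big(h(a)e(-a\cdot y)\big)=\PP(Y=y)\quad\text{and}\quad \mathcal M\big(\abs{h}^2\big)=\sum_{y\in\TT^d}\PP(Y=y)^2 .
\end{equation}

\subsection{Modular automorphisms}\label{submod}

The references for this subsection are \cite{Con} and \cite{Tak}. Let $M$ be a factor, let $\varphi$ be a faithful state, and let $\sigma^\varphi$ be its modular group. The set $T(M)$ of all $t$ such that $\sigma^\varphi_t$ is inner is a subgroup of $\RR$ which does not depend on $\varphi$. We will use the following facts.
\begin{enumerate}
\item[(a)] For $x\in M$, the map $t\mapsto\sigma_t^\varphi(x)$ is $*$-strongly continuous. A unitary $u$ with $\varphi\circ\Ad u=\varphi$ is fixed by $\sigma^\varphi$.
\item[(b)] If $\psi$ is another faithful state, there is a strongly continuous family of unitaries $w_t$ with $w_0=1$, $\sigma_t^\psi=\Ad w_t\circ\sigma_t^\varphi$ and $w_{s+t}=w_s\sigma_s^\varphi(w_t)$.
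\item[(c)] We have $\sigma^{\varphi\otimes\psi}=\sigma^\varphi\otimes\sigma^\psi$ and $T(M\otimes N)=T(M)\cap T(N)$.
\item[(d)] If $M$ is semifinite, then $\sigma_t^\varphi=\Ad h^{it}$, where $h$ is the density of $\varphi$ with respect to a trace. If $M$ is of type $\III_\lambda$ with $0<\lambda\leqslant 1$, then $T(M)$ is discrete.
\item[(e)] If $M$ is of type $\III$, then $M\otimes M_d(\mathbb C)\simeq M$ for all $d\geqslant 1$.
\end{enumerate}
Let $(M,\psi)=\bigotimes_i(N_i,\psi_i)$, where the $N_i$ are matrix algebras and the $\psi_i$ are faithful. Then $\psi$ is faithful. If $h_i$ is any positive multiple of the density matrix of $\psi_i$, then $\sigma_t^\psi$ acts on $N_i$ as $\Ad h_i^{it}$.

\subsection{Tail boundaries}\label{subtail}

Let $(\mu_i)_{i\geqslant 1}$ be probability laws on $\RR$. Take independent random variables $S_0,\xi_1,\xi_2,\ldots$, where $\xi_i$ has law $\mu_i$ and the law of $S_0$ is equivalent to Lebesgue measure. Put $S_n=S_0+\xi_1+\cdots+\xi_n$. Translating all the $S_n$ simultaneously gives an ergodic nonsingular action of $\RR$ on the $\sigma$-algebra $\bigcap_n\sigma(S_n,S_{n+1},\ldots)$. This is the \emph{tail boundary flow} of $(\mu_i)$. Up to isomorphism, it is not affected by translating each $\mu_i$.

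\begin{theo}\label{cw}{\bf (Connes and Woods \cite{CW2}).}
With the notations of the end of subsection \ref{submod}, let $\mu_i$ be the law of $\log h_i$ in the state $\psi_i$. The flow of weights of $\bigotimes_i(N_i,\psi_i)$ is isomorphic to the tail boundary flow of $(\mu_i)$.
\end{theo}

Another sign convention would reverse time, which amounts to reflecting all the laws. This does not affect any statement below.

\section{The germ of a factor}

Throughout this section, $\Lambda$ is a countable dense subgroup of $\RR$. The notation $t\to 0$ refers to the usual topology of $\RR$.

\subsection{Definition and invariance}

\begin{defi}
For $f,g\in P(\Lambda)$, write $f\sim g$ if there is a character $\chi$ of the discrete group $\Lambda$ such that $f(t)-\chi(t)g(t)\to0$ as $t\to0$ in $\Lambda$. An equivalence class is called a \emph{germ}. A germ is a \emph{L\'evy germ} if it contains an infinitely divisible function.
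\end{defi}

This equivalence relation is compatible with products.

\begin{lemma}\label{split}
Let $\varphi$ be a faithful state on a factor $M$ with $\Lambda\subset T(M)$. There is a group morphism $t\mapsto u_t$ from $\Lambda$ to the unitary group of $M$ with $\Ad u_t=\sigma^\varphi_t$. It is unique up to multiplication by a character.
\end{lemma}
\begin{proof}
Let $G$ be the group of pairs $(t,u)$ with $t\in\Lambda$ and $\Ad u=\sigma_t^\varphi$. As $M$ is a factor, $G$ is an extension of $\Lambda$ by $U(1)$. If $(s,u)$ and $(t,v)$ belong to $G$, fact (a) gives $vuv^*=\sigma^\varphi_t(u)=u$. Hence $G$ is abelian, and the extension splits because $U(1)$ is divisible. Two splittings differ by a character.
\end{proof}

We call $t\mapsto\varphi(u_t)$ a \emph{characteristic function} of $(M,\varphi)$. It belongs to $P(\Lambda)$.

\begin{prop}\label{invariance}
The germ of a characteristic function of $(M,\varphi)$ depends only on the isomorphism class of $M$.
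\end{prop}
\begin{proof}
Let $\psi$ be a second faithful state, and let $w_t$ be as in fact (b). Put $u'_t=w_tu_t$. Then $\Ad u'_t=\sigma_t^\psi$, and
$$u'_su'_t=w_s\,\sigma_s^\varphi(w_t)\,u_su_t=u'_{s+t}.$$
Thus $t\mapsto\psi(u'_t)$ is a characteristic function of $(M,\psi)$. The Schwarz inequality gives
$$\abs{\psi(u'_t)-\psi(u_t)}^2\leqslant\psi\big((w_t-1)(w_t-1)^*\big)\xrightarrow{t\to0}0 .$$
It remains to compare $\psi(u_t)$ with $\varphi(u_t)$. For $x\in M$, we have $u_tx-xu_t=(\sigma_t^\varphi(x)-x)u_t$, which tends weakly to $0$ as $t\to0$, by fact (a). So every weak limit point of $u_t$ as $t\to 0$ is central, hence scalar. By weak compactness of the unit ball, $\psi(u_t)-\varphi(u_t)\to0$.
\end{proof}

We may therefore speak of \emph{the germ of $M$} on $\Lambda$.

\begin{prop}\label{tensor}
If $\Lambda\subset T(M\otimes N)$, then the germs of $M$ and $N$ are defined, and the germ of $M\otimes N$ is their product. The germ of a semifinite factor is the class of the constant function $1$.
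\end{prop}
\begin{proof}
For the first claim, use fact (c) and a product state. For the second one, take $u_t=h^{it}$ as in fact (d). Then $\varphi(u_t)\to1$ as $t\to0$.
\end{proof}

\subsection{Infinite tensor products}

Let $(M,\psi)=\bigotimes_i(N_i,\psi_i)$ and the $h_i$ be as in subsection \ref{submod}. Put $f_i(t)=\psi_i(h_i^{it})$.

\begin{lemma}\label{partial}
Suppose that $\Lambda\subset T(M)$. Then some subsequence of the partial products $f_1\cdots f_n$ converges pointwise on $\Lambda$ to a characteristic function of $(M,\psi)$. Moreover,
\begin{equation}\label{summable}
\forall t\in\Lambda,\qquad\sum_i\big(1-\abs{f_i(t)}^2\big)<\infty .
\end{equation}
\end{lemma}
\begin{proof}
Let $u_t$ be given by Lemma \ref{split}, and put $v_{n,t}=h_1^{it}\otimes\cdots\otimes h_n^{it}$. The automorphisms $\Ad u_t$ and $\Ad v_{n,t}$ agree on $N_1\otimes\cdots\otimes N_n$. Hence $u_t=v_{n,t}\otimes w_{n,t}$, where $t\mapsto w_{n,t}$ is a morphism into the unitary group of $\bigotimes_{i>n}N_i$. Put $\tau_n(t)=\psi(1\otimes w_{n,t})$. Then $\tau_n\in P(\Lambda)$, and
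$$\psi(u_t)=f_1(t)\cdots f_n(t)\,\tau_n(t),\qquad \tau_n=f_{n+1}\tau_{n+1}.$$
The $\psi$-preserving conditional expectation onto $N_1\otimes\cdots\otimes N_n$ sends $u_t$ to $\tau_n(t)v_{n,t}$. These expectations converge strongly to the identity on the GNS space, so $\abs{\tau_n(t)}\to1$.

A subsequence of $(\tau_n)$ therefore converges to a character $\chi$. Along it, $f_1\cdots f_n$ converges to the characteristic function $t\mapsto\overline{\chi(t)}\psi(u_t)$. Finally, given $t$, choose $n$ with $\tau_n(t)\neq0$. Then $\prod_{i>n}\abs{f_i(t)}\geqslant\abs{\tau_n(t)}>0$, which gives (\ref{summable}).
\end{proof}

The condition (\ref{summable}) is the usual criterion for $t\in T(M)$, cf. \cite{Con}.

\subsection{The germ of an ITPFI$_2$ factor}\label{subtwo}

\begin{prop}\label{two}
If $M$ is ITPFI$_2$ and $\Lambda\subset T(M)$, then the germ of $M$ is a L\'evy germ.
\end{prop}
\begin{proof}
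The pure states occurring in a presentation of $M$ contribute a tensor factor of type I. By Proposition \ref{tensor}, we may discard them and assume that $M=\bigotimes_{i\geqslant 1}(M_2(\mathbb C),\psi_i)$ with all $\psi_i$ faithful. Let $1-p_i$ and $p_i$ be the eigenvalues of the density of $\psi_i$, with $0<p_i\leqslant1/2$. Put $\theta_i=\log((1-p_i)/p_i)$, and take $h_i$ with eigenvalues $1$ and $e^{-\theta_i}$. For $t\in\Lambda$, put
$$z_i=e^{-it\theta_i},\qquad s_i=p_i\abs{z_i-1}^2\in[0,2],\qquad g_i(t)=\exp\big(p_i(z_i-1)\big).$$
Then $f_i(t)=1+p_i(z_i-1)$, and $g_i$ is infinitely divisible. We have
$$\abs{f_i(t)}^2=1-(1-p_i)s_i\leqslant e^{-s_i/2},\qquad\abs{g_i(t)}=e^{-s_i/2},\qquad\abs{f_i(t)-g_i(t)}\leqslant p_is_i/2 .$$
The last inequality holds because $\abs{e^w-1-w}\leqslant\abs w^2/2$ when $w$ has nonpositive real part. Let $S=s_1+\cdots+s_n$. Exchanging the factors one at a time, we get
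\begin{equation}\label{telescope}
\Big\vert\prod_{i\leqslant n}f_i(t)-\prod_{i\leqslant n}g_i(t)\Big\vert\;\leqslant\;\sum_{i\leqslant n}\frac{p_is_i}{2}\,e^{-(S-s_i)/4}\;\leqslant\;e^{-S/4}\sum_{i\leqslant n}p_is_i .
\end{equation}

Fix $0<\delta<1/2$. We claim that $C_\delta=\sum_{p_i>\delta}\theta_i^2$ is finite. Indeed, choose a nonzero $t_0\in\Lambda$ with $\abs{t_0}\log(1/\delta)\leqslant\pi$. If $p_i>\delta$, then $\abs{t_0}\theta_i\leqslant\pi$, so
$$1-\abs{f_i(t_0)}^2\;\geqslant\;\frac{\delta}{2}\Big(\frac{2t_0\theta_i}{\pi}\Big)^2,$$
and the claim follows from (\ref{summable}).

In the right-hand side of (\ref{telescope}), the indices with $p_i\leqslant\delta$ contribute at most $\delta Se^{-S/4}\leqslant2\delta$. The other ones contribute at most $C_\delta t^2$. Take a subsequence along which $f_1\cdots f_n$ converges to a characteristic function $f$, by Lemma \ref{partial}, and along which $g_1\cdots g_n$ converges to some $g$. By Lemma \ref{basic}, $g$ is infinitely divisible. For every $\delta$, we have obtained
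$$\forall t\in\Lambda,\qquad\abs{f(t)-g(t)}\leqslant2\delta+C_\delta t^2 .$$
Hence $f\sim g$.
\end{proof}

\subsection{The germ of a flow}\label{subflow}

Consider an ergodic nonsingular flow on a standard probability space $(B,\nu)$, and suppose that every $t\in\Lambda$ is an eigenvalue. This means that there is a function $U_t$ of modulus $1$ such that $U_t(s\cdot b)=e^{ist}U_t(b)$ almost everywhere, for each $s\in\RR$. By ergodicity, $U_t$ is unique up to a scalar. As in Lemma \ref{split}, we can choose $t\mapsto U_t$ to be a morphism, which is then unique up to a character.\\

Any weak$^*$ limit point of $U_t$ in $L^\infty(B)$, as $t\to0$, is invariant under the flow, hence constant. So the germ of $t\mapsto\int U_t\,d\nu$ does not change when $\nu$ is replaced by an equivalent probability measure. We call it \emph{the germ of the flow}. It is an isomorphism invariant.

\begin{prop}\label{poisson}
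Suppose that all the $\mu_i$ are infinitely divisible laws on $\RR$, and that $\Lambda$ consists of eigenvalues of their tail boundary flow. Then the germ of this flow is a L\'evy germ.
\end{prop}
\begin{proof}
We use the notations of subsection \ref{subtail}. The variable $W_{n,t}=e^{-itS_n}U_t$ is a function of $S_n,\xi_{n+1},\xi_{n+2},\ldots$, and it is invariant under translations of $S_n$. Now $S_n$ is independent of the later $\xi_i$, and its law is equivalent to Lebesgue measure. By Fubini's theorem, $W_{n,t}$ is a function of $\xi_{n+1},\xi_{n+2},\ldots$ alone. Put $\tau_n(t)=\EE\,W_{n,t}$. Then $\tau_n\in P(\Lambda)$, and
$$\EE\,(U_t\mid S_0,\xi_1,\ldots,\xi_n)=e^{itS_n}\tau_n(t).$$
The martingale convergence theorem gives $\abs{\tau_n(t)}\to1$. Taking expectations, we find
$$\EE\,U_t=\EE\,e^{itS_0}\cdot\prod_{i\leqslant n}\EE\,e^{it\xi_i}\cdot\tau_n(t).$$
Along a subsequence, $\tau_n$ converges to a character and the product converges to some $g\in P(\Lambda)$. By Lemma \ref{basic}, $g$ is infinitely divisible. Since $\EE\,e^{itS_0}\to1$ as $t\to0$, the germ of the flow is that of $g$.
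\end{proof}

\section{Construction of the factors $M(E)$}

\subsection{Roots of a multinomial law}

For $m\geqslant2$ and $k\geqslant2$, define $F_{m,k}\in P(\ZZ^m)$ by
$$F_{m,k}(a)=\frac1m\sum_{j=1}^m e(a_j/k).$$
Thus $F_{m,k}^N$ is the Fourier transform of the following law on $\TT^m$: start from $0$ and, $N$ times, add $1/k$ to a coordinate chosen at random. When $m$ is large, each single coordinate is likely to be $0$, although the sum of the coordinates is always $N/k$. We will see that this forbids approximate $k$-th roots when $k\nmid N$.

\begin{lemma}\label{atom}
Let $Y$ be a random element of $\TT^d$, let $h(a)=\EE\,e(a\cdot Y)$, and let $x\in\TT^d$. Suppose that $\abs{h(a)^k-e(a\cdot x)}\leqslant1/4$ for all $a\in\ZZ^d$. Then there is $y\in\TT^d$ with $\PP(Y=y)>1/2$ and $ky=x$.
\end{lemma}
\begin{proof}
We have $\abs h^2\geqslant(9/16)^{1/k}$ everywhere. By the second formula in (\ref{wiener}), the largest atom $y$ of $Y$ has mass at least $(9/16)^{1/k}$, which exceeds $1/2$. Let $X$ be the sum of $k$ independent copies of $Y$. Then $\PP(X=ky)\geqslant9/16$. On the other hand, the first formula in (\ref{wiener}), applied to $X$, gives $\PP(X=x)\geqslant3/4$. These two events must meet, so $ky=x$.
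\end{proof}

\begin{prop}\label{obstruction}
Let $N,N'$ be nonnegative integers, both at most $m/16$.
\begin{enumerate}
\item[\textup{(1)}] If some $h\in P(\ZZ^m)$ satisfies $\vert h^k-F_{m,k}^N\vert\leqslant1/8$ on $\ZZ^m$, then $k$ divides $N$.
\item[\textup{(2)}] If some character $\chi$ satisfies $\vert F_{m,m}^N-\chi F_{m,m}^{N'}\vert\leqslant1/8$ on $\ZZ^m$, then $N=N'$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\varepsilon_1,\ldots,\varepsilon_m$ be the standard basis of $\ZZ^m$, and let $\varepsilon=\varepsilon_1+\cdots+\varepsilon_m$. For $b\in\ZZ$ and $a\in\ZZ^m$, we have
\begin{equation}\label{three}
\abs{F_{m,k}(b\varepsilon_j)^N-1}\leqslant\frac{2N}{m}\leqslant\frac18,\qquad F_{m,k}(ka)^N=1,\qquad F_{m,k}(b\varepsilon)^N=e(bN/k).
\end{equation}

(1): Write $h(a)=\EE\,e(a\cdot Y)$ with $Y=(Y_1,\ldots,Y_m)$. The three formulas in (\ref{three}) allow us to apply Lemma \ref{atom} to $Y_j$, to $kY$ and to $Y_1+\cdots+Y_m$, respectively. We obtain the following events, each of probability greater than $1/2$:
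\begin{itemize}
\item for each $j$, the event $\{kY_j=0\}$;
\item an event $\{kY=z\}$, for some $z\in\TT^m$;
\item an event $\{Y_1+\cdots+Y_m=y\}$, for some $y\in\TT$ with $ky=N/k$ in $\TT$.
\end{itemize}
Any two of these events meet. Comparing the second one with each event of the first kind, we get $z_j=0$ for all $j$. Comparing it with the third one, we then get $ky=0$. Hence $N/k$ is an integer.\\

(2): The first formula in (\ref{three}), used for $N$ and for $N'$, gives $\abs{\chi-1}\leqslant3/8$ on $\ZZ\varepsilon_j$. A subgroup of $U(1)$ lying that close to $1$ is trivial, so $\chi=1$. The third formula then gives $\abs{e(b(N-N')/m)-1}\leqslant1/8$ for all $b\in\ZZ$. Hence $m$ divides $N-N'$, and so $N=N'$.
\end{proof}

\begin{coro}\label{finite}
For every $m\geqslant2$ there is an integer $A(m)\geqslant1$ with the following property. For $2\leqslant k\leqslant m$, Proposition \ref{obstruction} remains true when its two inequalities are only assumed on the cube $\norm a\leqslant A(m)$.
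\end{coro}
\begin{proof}
Fix $k$ and $N$ with $k\nmid N$. The $h\in P(\ZZ^m)$ satisfying the inequality of (1) on the cube $\norm a\leqslant A$ form a compact set. These sets decrease with $A$ and have empty intersection, so one of them is empty. The same argument applies to (2), since the characters form a compact set. There are only finitely many $k$, $N$ and $N'$ to consider.
\end{proof}

\subsection{The states $\varphi_n$}

For $n\geqslant1$, put
$$m_n=(n+1)!,\qquad A_n=A(m_n),\qquad B_n=m_n^2A_n .$$
Order the pairs $(n,j)$, with $1\leqslant j\leqslant m_n$, lexicographically. Define integers $c_{n,j}$ by induction in this order: $c_{n,j}$ is the preceding term multiplied by $B_n\cdot m_n!$, the term preceding $c_{1,1}$ being $1$. Thus $c_{n,j}\geqslant B_n$, and
\begin{equation}\label{ratio}
B_n\cdot m_n!\ \text{ divides }\ c_{n,j}/c_{l,i}\quad\text{whenever $(l,i)$ precedes $(n,j)$.}
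\end{equation}

\begin{defi}
Let $D_n$ be the algebra of complex matrices of size $\sum_j2^{c_{n,j}}$. Let $h_n\in D_n$ be a diagonal matrix having, for each $j$, the eigenvalue $2^{-c_{n,j}}$ with multiplicity $2^{c_{n,j}}$. Let $\varphi_n$ be the state with density $h_n/m_n$. For an admissible sequence $E$, put
$$M(E)=\bigotimes_{n\geqslant1}(D_n,\varphi_n)^{\otimes E_n}.$$
\end{defi}

In the state $\varphi_n$, each of the $m_n$ eigenvalues of $h_n$ has probability $1/m_n$. Let
$$\Lambda_0=\bigcup_{(n,j)}\frac{1}{c_{n,j}}\ZZ,\qquad t(x)=-\frac{2\pi x}{\log2},\qquad\Lambda=t(\Lambda_0).$$
The union is increasing, so $\Lambda$ is a countable dense subgroup of $\RR$. From now on, germs are taken on this group.

\begin{lemma}\label{explicit}
We have $\Lambda\subset T(M(E))$, and the germ of $M(E)$ is that of the function $f_E$ given by
$$\forall x\in\Lambda_0,\qquad f_E(t(x))=\prod_{n\geqslant1}\Big(\frac1{m_n}\sum_{j=1}^{m_n}e(xc_{n,j})\Big)^{E_n}.$$
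The elements of $\Lambda$ are eigenvalues of the flow of weights of $M(E)$, and the germ of this flow is also that of $f_E$.
\end{lemma}
\begin{proof}
Let $t=t(x)\in\Lambda$. The eigenvalues of $h_n^{it}$ are the $e(xc_{n,j})$, so $h_n^{it}=1$ for almost all $n$. Hence $u_t=\bigotimes_n(h_n^{it})^{\otimes E_n}$ is a finite tensor product. It implements the modular automorphism of the product state, it is multiplicative in $t$, and the value of the product state at $u_t$ is $f_E(t)$.

By Theorem \ref{cw}, the flow of weights is the tail boundary of a walk having, for each $n$, exactly $E_n$ steps which are uniform on the numbers $-c_{n,j}\log2$. For almost all steps $\xi_i$, we have $e^{it\xi_i}=1$ identically. So the sequence $e^{itS_n}$ is eventually constant. Its limit $U_t$ is an eigenfunction, it is multiplicative in $t$, and $\EE\,U_t=\EE\,e^{itS_0}\cdot f_E(t)$.
\end{proof}

\subsection{The germ of $M(E)$}

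We now locate the functions $F_{m_n,k}^{E_n}$ in the germ of $f_E$. For $2\leqslant k\leqslant m_n$, define a group morphism
$$\iota_{n,k}\;:\;\ZZ^{m_n}\to\Lambda,\qquad a\mapsto t\Big(\sum_j\frac{a_j}{k\,c_{n,j}}\Big).$$
It takes its values in $\Lambda$ because $kc_{n,j}$ divides $c_{n+1,1}$, by (\ref{ratio}).

\begin{lemma}\label{read}
Let $2\leqslant k\leqslant m_n$ and $\norm a\leqslant A_n$. Then
$$\abs{\iota_{n,k}(a)}\leqslant\frac{2\pi}{m_n\log2}\qquad\text{and}\qquad\abs{f_E(\iota_{n,k}(a))-F_{m_n,k}(a)^{E_n}}\leqslant\frac{2\pi(E_1+\cdots+E_n)}{m_n}.$$
\end{lemma}
\begin{proof}
Let $x=\sum_ja_j/(kc_{n,j})$. Then $\abs x\leqslant m_nA_n/B_n=1/m_n$, which is the first inequality. For any pair $(l,i)$, consider the sum
$$xc_{l,i}=\sum_j\frac{a_j\,c_{l,i}}{k\,c_{n,j}}.$$
By (\ref{ratio}), the terms for which $(n,j)$ precedes $(l,i)$ are integers, because $k$ divides $m_l!$. The terms for which $(n,j)$ comes after $(l,i)$ are at most $A_n/B_n$ in absolute value, so their sum is at most $1/m_n$. If $l=n$, there is one more term, equal to $a_i/k$.

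It follows that the average $m_l^{-1}\sum_ie(xc_{l,i})$ equals $1$ if $l>n$. It lies within $2\pi/m_n$ of $F_{m_n,k}(a)$ if $l=n$, and within $2\pi/m_n$ of $1$ if $l<n$. All these numbers belong to the closed unit disc, so the errors add up under products.
\end{proof}

As $E$ is admissible, $E_1+\cdots+E_n=O(n!)=o(m_n)$. Both bounds in Lemma \ref{read} therefore tend to $0$, uniformly in $k$ and $a$. Moreover, $16E_n\leqslant m_n$ for almost all $n$.

\begin{prop}\label{germE}
Let $E$ and $E'$ be admissible.
\begin{enumerate}
\item[\textup{(1)}] If $f_E\sim g$ with $g$ $k$-divisible, then $k$ divides $E_n$ for almost all $n$.
\item[\textup{(2)}] The germ of $f_E$ is not a L\'evy germ.
\item[\textup{(3)}] If $f_E\sim f_{E'}$, then $E_n=E'_n$ for almost all $n$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $g\in P(\Lambda)$ with $f_E\sim g$. By Lemma \ref{basic}, multiplying $g$ by a character preserves $k$-divisibility for every $k$. So we may assume that $f_E(t)-g(t)\to0$ as $t\to0$. By Lemma \ref{read}, there is an integer $n_0$ such that, for all $n\geqslant n_0$, we have $16E_n\leqslant m_n$ and
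\begin{equation}\label{close}
\abs{g(\iota_{n,k}(a))-F_{m_n,k}(a)^{E_n}}\leqslant1/8\qquad\text{for all }2\leqslant k\leqslant m_n\text{ and }\norm a\leqslant A_n .
\end{equation}
Note that $n_0$ does not depend on $k$. If $g=h^k$ with $h\in P(\Lambda)$, then $h\circ\iota_{n,k}\in P(\ZZ^{m_n})$. By (\ref{close}) and Corollary \ref{finite}, $k$ divides $E_n$ for all $n\geqslant n_0$ with $m_n\geqslant k$. This proves (1), the case $k=1$ being trivial.

If $g$ is infinitely divisible, we may take $k=m_n$ for each $n\geqslant n_0$. Then $m_n$ divides $E_n$, so $E_n=0$ for all $n\geqslant n_0$. This contradicts admissibility and proves (2).

For (3), let $\chi$ be a character with $f_E(t)-\chi(t)f_{E'}(t)\to0$. Apply Lemma \ref{read} to $E$ and to $E'$, with $k=m_n$. For almost all $n$, we get
$$\abs{F_{m_n,m_n}^{E_n}-(\chi\circ\iota_{n,m_n})\,F_{m_n,m_n}^{E'_n}}\leqslant1/8$$
on the cube $\norm a\leqslant A_n$. Corollary \ref{finite} gives $E_n=E'_n$.
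\end{proof}

\section{Tensor roots of the factors $M(E)$}

In this section, $E$ and $E'$ are admissible sequences.

\subsection{Type and isomorphism classes}

\begin{theo}\label{iso}
The factor $M(E)$ is of type $\III_0$. We have $M(E)\simeq M(E')$ if and only if $E_n=E'_n$ for almost all $n$.
\end{theo}
\begin{proof}
By Proposition \ref{tensor}, a semifinite factor has a L\'evy germ. So Proposition \ref{germE} (2) shows that $M(E)$ is of type $\III$. As $T(M(E))$ contains the dense group $\Lambda$, fact (d) leaves only the type $\III_0$.

If $M(E)\simeq M(E')$, then $f_E\sim f_{E'}$ by Proposition \ref{invariance}, and Proposition \ref{germE} (3) applies. Conversely, suppose that $E$ and $E'$ agree from some index on. Let $E''$ be obtained from $E$ by replacing the earlier terms by $0$. Each of $M(E)$ and $M(E')$ is the tensor product of $M(E'')$ with a matrix algebra. By fact (e), both are isomorphic to $M(E'')$.
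\end{proof}

\subsection{The orders of the roots}

\begin{theo}\label{roots}
For any $k\geqslant1$, the following conditions are equivalent:
\begin{enumerate}
\item[\textup{(1)}] $M(E)$ has a root of order $k$.
\item[\textup{(2)}] $M(E)$ has an ITPFI root of order $k$.
\item[\textup{(3)}] $k$ divides $E_n$ for almost all $n$.
\end{enumerate}
\end{theo}
\begin{proof}
(1)$\Rightarrow$(3): Suppose that $M(E)\simeq N^{\otimes k}$. By Propositions \ref{invariance} and \ref{tensor}, we have $\Lambda\subset T(N)$ and $f_E\sim h^k$, where $h$ is a characteristic function of $N$. Now apply Proposition \ref{germE} (1).

(3)$\Rightarrow$(2): The sequence $E'_n=\lfloor E_n/k\rfloor$ is admissible, and $kE'_n=E_n$ for almost all $n$. By Theorem \ref{iso}, we have $M(E')^{\otimes k}\simeq M(kE')\simeq M(E)$.

(2)$\Rightarrow$(1) is obvious.
\end{proof}

\begin{coro}\label{sets}
Let $\mathcal D$ be a nonempty set of positive integers which is stable under taking divisors and least common multiples. There is an ITPFI factor of type $\III_0$ which has a root of order $k$ exactly when $k\in\mathcal D$.
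\end{coro}
\begin{proof}
Let $E_n$ be the least common multiple of the elements of $\mathcal D$ which are at most $n$. Then $E_n\in\mathcal D$ and $E_n$ divides $n!$, so $E$ is admissible. An integer $k$ divides almost all the $E_n$ if and only if $k\in\mathcal D$.
\end{proof}

\subsection{Infinitely divisible ITPFI factors which are not ITPFI$_2$}

\begin{theo}\label{main}
The factor $M(E)$ is not ITPFI$_2$. Its flow of weights is not isomorphic to the tail boundary flow of any sequence of infinitely divisible laws on $\RR$. In particular, it is not a Poisson flow.

For $E_n=n!$, the factor $M(E)$ nevertheless has ITPFI roots of all orders.
\end{theo}
\begin{proof}
By Lemma \ref{explicit} and Proposition \ref{germE} (2), neither the germ of $M(E)$ nor the germ of its flow of weights is a L\'evy germ. The first two statements thus follow from Propositions \ref{two} and \ref{poisson}. The third one follows because compound Poisson laws are infinitely divisible. The last one is a case of Theorem \ref{roots}.
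\end{proof}

By the theorem of \cite{GS1} quoted in the introduction, $M(E)$ has no presentation by matrix algebras of bounded size either. We conclude by showing that the roots can be chosen coherently, and even for all positive real exponents.

\begin{coro}\label{semigroup}
There are pairwise non-isomorphic ITPFI factors $M_r$ of type $\III_0$, indexed by the real numbers $r>0$, such that
$$\forall r,s>0,\qquad M_r\otimes M_s\simeq M_{r+s},$$
and such that no $M_r$ is ITPFI$_2$ or has a Poisson flow of weights.
\end{coro}
\begin{proof}
Consider the sequences of integers $(E_n)$ such that $E_n/n!$ converges and such that every positive integer divides almost all the $E_n$. Modulo the sequences which are eventually zero, they form a $\QQ$-vector space $V$. The map $V\to\RR$, $E\mapsto\lim E_n/n!$, is $\QQ$-linear. It is onto: a preimage of $r$ is given by $E_n=d_n\lfloor r\,n!/d_n\rfloor$, where $d_n=\lfloor\sqrt n\rfloor!$.

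Choose a $\QQ$-linear section of this map. For $r>0$, the image of $r$ is eventually positive, so it has an admissible representative $E(r)$. Put $M_r=M(E(r))$. The sequences $E(r)+E(s)$ and $E(r+s)$ agree from some index on, and $E(r)$ determines $r$. Theorems \ref{iso} and \ref{main} complete the proof.
\end{proof}

\end{document}
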